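# The Polyakov–Alvarez formula for finite-energy metrics and Alexandrov surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalvin proved Polyakov–Alvarez formulas for metrics that are smooth apart from finitely many interior conical points, near which they are dilation analytic. We replace smoothness and analyticity by finite Dirichlet energy. We also allow infinitely many conical points, boundary corners of any angle, and Dirichlet or Neumann conditions. The results follow from an expansion of the spectral zeta function at zero that holds on every closed Alexandrov surface of bounded integral curvature without cusps. For metrics without conical points, and for convex surfaces, we obtain necessary and sufficient conditions for the determinant to exist.

## 1. Introduction

### 1.1 Previous results

Let $M$ be a compact connected Riemann surface with a smooth conformal metric $m_0$. Write $K_0$ for its curvature, $k_0$ for the geodesic curvature of $\partial M$, and $\Delta\ge0$ for its Laplacian. Let $\Delta_\varphi$ and $A_\varphi$ be the Laplacian and area of $e^{2\varphi}m_0$. For smooth $\varphi$, the formulas of Polyakov and Alvarez [Po, Al, OPS] compute $\det\Delta_\varphi/\det\Delta_0$.

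Kalvin [K1, Theorem 1.1] allowed finitely many interior points $p_j$ at which
$$\varphi=\beta_j\log|x_j|+\phi_j+o(1),\qquad \beta_j>-1 .$$
Here $x_j$ is a holomorphic coordinate centred at $p_j$, normalized by $m_0=|dx_j|^2$ at $p_j$. He assumes that $\varphi$ is smooth elsewhere, that the curvature is smooth, and that the metric is dilation analytic near each $p_j$ [K1, Definition 2.1]. Constant curvature metrics satisfy these assumptions. For closed $M$ his formula is
$$\log\frac{\det\Delta_\varphi/A_\varphi}{\det\Delta_0/A_0}=-\frac1{12\pi}\Big(\int K_\varphi\varphi\,dA_\varphi+\int K_0\varphi\Big)+\sum_j\Big(\frac{\beta_j\phi_j}{6(1+\beta_j)}-\mathcal C(\beta_j)\Big),\tag{1.1}$$
where, in terms of the Barnes and Riemann zeta functions,
$$\mathcal C(\beta)=2\zeta_B'(0;\beta+1,1,1)-2\zeta_R'(-1)-\frac{\beta^2\log2}{6(\beta+1)}-\frac\beta{12}+\frac12\log(\beta+1).$$
He also proves a Dirichlet version for smooth boundary.

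The strongest other results I know are the following.

* Aldana–Kirsten–Rowlett [AKR] and Krusell [Kr] treat curvilinear polygons under smooth conformal changes, which preserve the angles. The paper [AKR] also varies the angle of a flat sector or cone.
* Kalvin [K3] expresses the Dirichlet and Neumann determinants through the determinant of the double, for constant curvature and piecewise geodesic boundary. The corner factor was predicted in [K2].
* Park–Pfeffer–Sheffield [PPS] prove Polyakov's formula for Lipschitz $\varphi$ on closed surfaces, using a cutoff of the Brownian loop measure. They ask about $\varphi\in H^1$ and about boundaries. We treat these questions for the zeta regularization, not for their sharp cutoff.

### 1.2 The determinant

For all metrics below, $V=e^{2\varphi}$ lies in $L^q$ for some $q>1$. Hence $H^1$ embeds compactly in $L^2(V\,dx)$. We let $\Delta_\varphi$ be the operator in this space associated with the closed form $\int|\nabla f|^2$ on $H^1$. If there is a boundary, this is the Neumann Laplacian, and the domain $H^1_0$ gives the Dirichlet Laplacian. Points have zero capacity, so for conical metrics these are the Friedrichs extensions.

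We shall prove that $\zeta_\varphi(s)=\sum_{\lambda_k>0}\lambda_k^{-s}$ converges for $\Re s>1$ and continues meromorphically to $\Re s>0$. Put
$$\zeta_\varphi(0)=\lim_{s\downarrow0}\zeta_\varphi(s),\qquad \zeta_\varphi'(0)=\lim_{s\downarrow0}\frac{\zeta_\varphi(s)-\zeta_\varphi(0)}s,\qquad \det\Delta_\varphi=e^{-\zeta'_\varphi(0)}.$$
We say that *the determinant exists* if both limits are finite. This is the usual determinant whenever $\zeta_\varphi$ is holomorphic at $0$. For $H^1$ metrics one-sided limits cannot be avoided (Remark 4.2).

Write $Z_\varphi=\det\Delta_\varphi$ in the Dirichlet case, and $Z_\varphi=\det\Delta_\varphi/A_\varphi$ in the closed and Neumann cases.

### 1.3 New results

We begin with finitely many points $p_j\in M$, which may lie on the boundary. Put $\kappa_j=1$ at interior points. At boundary points put $\kappa_j=\frac12$ and take $x_j$ real on $\partial M$; such a point is a corner of angle $\pi(1+\beta_j)$. Assume:

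**(A)** $\varphi$ is in $H^1$ away from the $p_j$. Near $p_j$, the function $\varphi-\beta_j\log|x_j|$ is in $H^1$ and has a finite limit $\phi_j$ at $p_j$. Here $\beta_j>-1$.

**(B)** The distribution $\Delta\varphi$ is a finite measure on $U\setminus\partial M$, for some neighbourhood $U$ of $\partial M$.

Condition (B) is void for closed surfaces. Choose $h\in C_c^\infty(U)$ equal to $1$ near $\partial M$, and define
$$\mathcal D(\varphi)=\lim_{\epsilon\to0}\Big(\int_{M\setminus\bigcup\{|x_j|<\epsilon\}}|\nabla\varphi|^2+2\pi\sum_j\kappa_j\beta_j^2\log\epsilon\Big),\tag{1.2}$$
$$F(\varphi)=\int_M\nabla h\cdot\nabla\varphi-\int_{M\setminus\partial M}h\,d(\Delta\varphi)+\pi\sum_{p_j\in\partial M}\beta_j .\tag{1.3}$$
The number $F(\varphi)$ is independent of $h$. In the piecewise smooth case, Green's formula gives $F(\varphi)=\int_{\partial M}\partial_n\varphi$.

**Theorem 1.** *Under (A) and (B), the determinant exists and*
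$$\begin{aligned}\log\frac{Z_\varphi}{Z_0}={}&-\frac{\mathcal D(\varphi)}{12\pi}-\frac1{6\pi}\Big(\int_MK_0\varphi+\int_{\partial M}k_0\varphi\Big)-\sum_j\kappa_j\Big(\frac{\beta_j^2\phi_j}{6(1+\beta_j)}+\mathcal C(\beta_j)\Big)\\&\mp\Big(\frac{F(\varphi)}{4\pi}-\frac14\sum_{p_j\in\partial M}\log(1+\beta_j)\Big).\end{aligned}\tag{1.4}$$
*The upper sign is for Dirichlet conditions and the lower sign for Neumann conditions.*

Kalvin's metrics satisfy (B). They satisfy (A) because their local potentials lie in $W^{2,p}\subset H^1\cap C^0$ for some $p>1$. For these metrics Green's formula gives
$$\mathcal D(\varphi)=\int K_\varphi\varphi\,dA_\varphi-\int K_0\varphi+\int_{\partial M}\varphi\,\partial_n\varphi-2\pi\sum_j\beta_j\phi_j.\tag{1.5}$$
So Theorem 1 contains both parts of [K1, Theorem 1.1].

For the general results, let $(X,g_0)$ be a smooth closed connected surface. Let $d$ be its distance and $P_t(x,z)$ the kernel of $P_t=e^{-t\Delta}$. Put
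$$L(x,z)=-2\pi\int_0^\infty\big(P_t(x,z)-A_0^{-1}\big)\,dt=\log d(x,z)+O(1).$$
Call $\varphi$ **tame** if
$$\varphi=u+v,\qquad u\in H^1(X),\qquad v=\int L(\cdot,z)\,d\nu(z),$$
where $\nu$ is a finite signed measure whose atoms $\beta_j=\nu(\{p_j\})$ all exceed $-1$. The atoms may be dense in $X$.

By the Reshetnyak–Huber theorem (see [Tr]), every closed oriented Alexandrov surface of bounded integral curvature without cusps is of the form $(X,e^{2\varphi}g_0)$ with $\varphi$ tame. One can take $u$ smooth and $-2\pi\nu$ equal to the curvature measure.

Write $\varphi_t=P_t\varphi$, and similarly $u_t,v_t$. Define
$$Y(x,t)=te^{2\varphi_t(x)},\qquad \mathcal E(s)=2\int_0^\infty\!\!\int_XY^s(\Delta\varphi_t)^2\,dx\,dt .$$
At $s=0$ this is the Dirichlet energy of $\varphi$, which may be infinite. With $\gamma$ denoting Euler's constant, put
$$\mathcal C_1(\beta)=\frac{\beta^2}{12}\Big(\frac{\gamma+\beta\log6}{1+\beta}-\log8\Big).$$

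**Theorem 2.** *For every tame $\varphi$, as $s\downarrow0$,*
$$\frac{\zeta_\varphi(s)-\zeta_0(s)}s=\frac{\mathcal E(s)}{12\pi}+\frac1{6\pi}\int_XK_0\varphi-\log\frac{A_\varphi}{A_0}+\sum_j(\mathcal C-\mathcal C_1)(\beta_j)+o(1).\tag{1.6}$$
*Moreover,*
$$\zeta_\varphi(0)=\frac{\chi(X)}6-1+\sum_j\frac{\beta_j^2}{12(1+\beta_j)}.$$

Next put $L_j=L(\cdot,p_j)$. For $i\ne j$ let $d_{ij}=d(p_i,p_j)$ and $L_{ij}=L(p_i,p_j)$. Let $L_{jj}=\lim_{x\to p_j}(L_j(x)-\log d(x,p_j))$.

**Theorem 3 (infinitely many conical points).** *Let $\varphi=u+\sum_j\beta_jL_j$ be tame. Suppose that the limits $u(p_j)=\lim_{t\to0}u_t(p_j)$ exist, and that*
$$\sum_j|\beta_j|\sup_t|u_t(p_j)|+\sum_{i\ne j}|\beta_i\beta_j\log d_{ij}|<\infty.\tag{1.7}$$
*Then the determinant exists, and the closed case of (1.4) holds with*
$$\phi_j=u(p_j)+\sum_i\beta_iL_{ij},\qquad \mathcal D=\|\nabla u\|_2^2-4\pi\sum_j\beta_j\big(u(p_j)-\bar u\big)-2\pi\sum_{i,j}\beta_i\beta_jL_{ij},\tag{1.8}$$
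*where $\bar u$ is the mean of $u$.*

If $\partial M\neq\varnothing$, choose a conformal metric $g_0$ that is a flat product near $\partial M$, and let $X$ be the double of $M$. Extend $\varphi$ evenly. Even and odd functions give $\zeta_\varphi^X=\zeta^N_\varphi+\zeta^D_\varphi$, so it remains to find the difference.

**Theorem 4.** *If the even extension of $\varphi$ is tame and (B) holds, then*
$$\lim_{s\downarrow0}\frac{(\zeta^N_\varphi-\zeta^D_\varphi)(s)-(\zeta^N_0-\zeta^D_0)(s)}s=-\log\frac{A_\varphi}{A_0}-\frac{F(\varphi)}{2\pi}+\frac12\sum_{p_j\in\partial M}\log(1+\beta_j).$$

No energy condition is needed here, and there may be infinitely many corners.

**Corollary 5.**

1. *Let $\varphi$ be tame on a closed surface, with no atoms. The determinant exists if and only if $\varphi\in H^1$, and then Polyakov's formula holds. Otherwise $\zeta_\varphi'(0)=+\infty$.*
2. *Let $\varphi$ be tame with $u$ smooth and $\nu\le0$. This includes the boundary of every convex body in $\mathbb R^3$. The determinant exists if and only if*
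$$\iint_{x\ne z}|\log d(x,z)|\,d|\nu|(x)\,d|\nu|(z)<\infty.$$
*Otherwise $\zeta_\varphi'(0)=+\infty$.*
3. *Let $f:\mathbb D\to\Omega\subset\mathbb C$ be conformal with $f''/f'\in L^2(\mathbb D)$. This includes every bounded Weil–Petersson quasidisk. Then the Dirichlet determinant of $\Omega$ exists, and*
$$\log\frac{\det\Delta_\Omega}{\det\Delta_{\mathbb D}}=-\frac1{12\pi}\int_{\mathbb D}\Big|\frac{f''}{f'}\Big|^2-\frac13\log|f'(0)|.$$

Part 1 shows that $H^1$ is the exact threshold within the tame class. The formula in part 3 is classical for smooth domains, where it underlies Wang's determinant description of the Loewner energy [Wa].

**Method.** We use the Brownian loop measure [LW] and, as in [APPS, PPS], treat a conformal change as a change in the duration of loops. We compare the $s$-th power of the average of $V$ along a loop with the average of $V^s$. The quadratic part of the difference is a fractional Sobolev norm of $e^{s\varphi}$. The rest concentrates at the atoms and contributes a universal function of each angle.

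Such a universal function already appears for flat metrics in [Ko]. We identify it from (1.1) for the constant curvature spindle. This is the only use of [K1] in the proofs.

## 2. Local estimates

From now on $\varphi$ is tame on $X$. Constants $C,c>0$ may depend on $g_0,u,\nu$. We write $[f]_B$ for the mean of $f$ over $B$.

We use the standard heat kernel estimates (see [BGV, Chapter 2]). For $t\le1$ and $d=d(x,z)$,
$$P_t+\sqrt t\,|\nabla_xP_t|+t|\Delta_xP_t|\le Ct^{-1}e^{-cd^2/t},\tag{2.1}$$
$$P_t(x,z)=\frac{e^{-d^2/4t}}{4\pi t}+O(e^{-cd^2/t}),\qquad P_t(x,x)=\frac1{4\pi t}+\frac{K_0(x)}{12\pi}+O(t).\tag{2.2}$$
After parabolic rescaling, $P_t$ converges with its derivatives to the Euclidean kernel. Also $|\nabla_xL|\le C/d$, and $L(\cdot,p)-\log d(\cdot,p)$ is Lipschitz near $p$.

Put $k(x,z,t)=(1+d(x,z)/\sqrt t)^{-1}$. The oscillation of $\varphi$ near $x$ at scale $\sqrt t$ will be controlled by
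$$a(x,t)=\int k\,d|\nu|(z)+\Big(\int k^3|\nabla u(z)|^2dz\Big)^{1/2}.$$
This function is bounded. It changes by a bounded factor when $x$ moves by $O(\sqrt t)$, and $a(x,t)\le a(x,Rt)\le Ra(x,t)$ for $R\ge1$. Minkowski's inequality gives
$$\int a(x,t)^2dx\le Ct\log(2/t)\qquad(t\le1).\tag{2.3}$$
Finally, for a small fixed $c>0$, put
$$w=w_{x,t}=\varphi-\varphi_t(x),\qquad d\omega_{x,t}(z)=t^{-1}\log\Big(2+\frac{\sqrt t}{d(x,z)}\Big)e^{-cd(x,z)^2/t}dz.$$

**Lemma 2.1.** *There are $1<q<q'<2$ such that the following hold for all balls $B=B(x,r)$ with $r\le\operatorname{diam}X$, and all $t\le1$.*

(a) *$r\,[|\nabla\varphi|^{3/2}]_B^{2/3}+\big[|\varphi-[\varphi]_B|^n\big]_B^{1/n}\le C_na(x,r^2)$ for $n\ge1$.*

(b) *$[e^{2q'(\varphi-[\varphi]_B)}]_B\le C$. If $|\nu|(2B)\le1/8$, this also holds with $4$ in place of $q'$.*

(c) *$\int|w|^n(1+e^{2qw})\,d\omega_{x,t}\le C_na(x,t)^n$ for $n\ge0$.*

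(d) *$\sqrt t\,|\nabla\varphi_t|+t|\Delta\varphi_t|\le Ca$, and $Y\le Ct^c$.*

*Proof.* It suffices to prove (a) and (b) for small balls, which are uniformly bi-Lipschitz to Euclidean discs.

(a) For $1\le m<2$ we have $r[|\nabla L(\cdot,z)|^m]_B^{1/m}\le C_mk(x,z,r^2)$. Minkowski's inequality for $v$ and Hölder's inequality for $u$ give $r[|\nabla\varphi|^m]_B^{1/m}\le C_ma$. Now apply the Sobolev–Poincaré inequality with $m$ close to $2$.

(b) We use the argument of Brezis–Merle [BM]. The largest atom of $\nu^-$ is less than $1$. By compactness there is $b<1$ with $\nu^-(2B)\le b$ for all small balls. Since $L=\log d+O(1)$, on $B$ we have
$$v-[v]_B\le C+\int_{2B}\log\frac{3r}{d(\cdot,z)}\,d\nu^-(z).$$
If $mb<1$, Jensen's inequality gives
$$[e^{2m(v-[v]_B)}]_B\le C\sup_{z\in2B}\big[(3r/d(\cdot,z))^{2mb}\big]_B\le C.$$
Trudinger's inequality bounds $[e^{n|u-[u]_B|}]_B$ for every $n$. Hölder's inequality now proves (b) for any exponent below $1/b$. Taking $b=1/8$ gives the second assertion.

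(c) Let $B_i=B(x,2^i\sqrt t)$. By (a),
$$|[\varphi]_{B_i}-[\varphi]_{B_0}|\le C\min(i,4^ia(x,t)).$$
Summing over annuli and using (2.1) gives $|\varphi_t(x)-[\varphi]_{B_0}|\le Ca$. The logarithm in $\omega_{x,t}$ has bounded averages of every power on $B_0$. So (a), (b) and Hölder's inequality bound the contribution of the $i$-th annulus by $C_n^{i+1}e^{-c4^i}a^n$. This is summable in $i$.

(d) The kernels $\nabla_xP_t$ and $\Delta_xP_t$ annihilate constants, so the first bound follows from (2.1) and (c). By Jensen's inequality $e^{2q\varphi_t}\le P_t(V^q)\le C/t$. Hence $Y\le Ct^{1-1/q}$. ∎

By (a), $\varphi\in\mathrm{BMO}$. The John–Nirenberg inequality therefore gives $e^{c|\varphi|}\in L^1$ for some $c>0$.

For $p\in X$ and $\xi\in\mathbb R^2$, put
$$x_t(\xi)=\exp_p(\sqrt t\,\xi),\qquad \Lambda(\xi)=\frac1{4\pi}\int e^{-|\xi-\xi'|^2/4}\log|\xi'|\,d\xi'.$$

**Lemma 2.2 (blow-up).** *Let $\beta=\nu(\{p\})$ and $t\to0$. Then $\nabla(\varphi\circ x_t)\to\beta\nabla\log|\cdot|$ in $L^{3/2}_{\rm loc}$. For $x=x_t(\xi)$,*
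$$w_{x,t}\circ x_t\to\beta(\log|\cdot|-\Lambda(\xi))\ \text{ in }L^1_{\rm loc},\qquad \varphi_t(x)-\varphi_t(p)\to\beta(\Lambda(\xi)-\Lambda(0)),$$
$$\sqrt t\,\nabla\varphi_t(x)\to\beta\nabla\Lambda(\xi),\qquad t\Delta\varphi_t(x)\to-\tfrac\beta2e^{-|\xi|^2/4}.$$
*Also $Y(x,t)=t^{1+\beta+o(1)}$, locally uniformly in $\xi$.*

*Proof.* For $\varphi-\beta L(\cdot,p)$, the corresponding quantity $a(p,t)$ tends to $0$ by dominated convergence. Lemma 2.1(a) gives the convergence of gradients.

Thus $\varphi\circ x_t\to\beta\log|\cdot|$ modulo constants. Lemma 2.1(c) controls the tails, so we may integrate this convergence against the rescaled heat kernel and its derivatives. This gives the four displayed limits.

Finally, $t\partial_t\log Y(p,t)=1-2t\Delta\varphi_t(p)\to1+\beta$, and $|\varphi_t(x)-\varphi_t(p)|\le C|\xi|$. ∎

When $X$ is a double, let $y$ be the distance to $\partial M$. Put
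$$\rho=a^3+(t\Delta\varphi_t)^2+e^{-cy^2/t}a^2,$$
omitting the last term if there is no boundary. Call a family $E_s(x,t)$, defined for small $s>0$ and $t\le1$, **local** if it has the following two properties.

* Either $|E_s(x,t)|\le C\rho(x,t)$ everywhere, or $[|E_s(\cdot,t)|]_{B(x,\sqrt t)}\le C\rho(x,t)$ everywhere.
* At each atom $p_j$, the function $E_s(x_t(\xi),t)$ converges in $L^1_{\rm loc}(d\xi)$ to some $E^j$ as $(s,t)\to(0,0)$.

**Lemma 2.3 (localization).** *For a local family,*
$$\lim_{s\downarrow0}\ s\int_0^1\!\!\int_XY^sE_s\,\frac{dx\,dt}{t^2}=\sum_j\frac1{1+\beta_j}\int_{\mathbb R^2}E^j,$$
*and the right side converges absolutely.*

*Proof.* Let $W=\bigcup_{j\le N}B(p_j,R\sqrt t)$. We first show that
$$\int_X\rho\,\frac{dx}t\le C,\qquad \limsup_{t\to0}\int_{X\setminus W}\rho\,\frac{dx}t\le C\Big(\frac1R+\sum_{j>N}|\beta_j|\Big)^{1/2}.\tag{2.4}$$

We have $|t\Delta v_t|\le C\int k^2d|\nu|$. So the three contributions of $\nu$ are bounded by integrals $\int(\int k^l\,d|\nu|)^n\,dm$, where $(l,n,dm)$ is one of
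$$(1,3,dx/t),\qquad(2,2,dx/t),\qquad(1,2,e^{-cy^2/t}dx/t).$$
In each case $k^l(\cdot,z,t)$ is bounded in $L^{n-1/2}(m)$, uniformly in $z$ and $t$. By Minkowski's inequality, the integral over any set $S$ is at most $C\sup_S(\int k\,d|\nu|)^{1/2}$. For a finite measure without atoms, the integral of $k$ tends to $0$ uniformly in $x$. This proves (2.4) for the contributions of $\nu$.

Let $a_u$ be the second term of $a$. Then $\int a_u^2\,dx/t\le C$ and $\sup_xa_u\to0$, so $\int a_u^3\,dx/t\to0$. The spectral theorem gives $t\|\Delta u_t\|_2^2\to0$. Finally, $\int k^3e^{-cy^2/t}dx/t$ is bounded and tends to $0$ for each $z\notin\partial M$. Hence $\int e^{-cy^2/t}a_u^2\,dx/t\to0$. This proves (2.4).

By Lemma 2.1(d), $sY^s\,dt/t\le Cst^{cs-1}dt$. These measures have bounded mass and concentrate at $t=0$ as $s\to0$. By (2.4), the contribution of $X\setminus W$ is therefore arbitrarily small in the limit when $N$ and $R$ are large. If $E_s$ is bounded only on average, apply Fubini's theorem first and replace $R$ by $R-1$.

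On the $j$-th ball substitute $x=x_t(\xi)$. Lemma 2.2 gives
$$s\int_0^1\sup_{|\xi|\le R}|Y^s-t^{s(1+\beta_j)}|\,\frac{dt}t\to0.$$
So this ball contributes $(1+\beta_j)^{-1}\int_{|\xi|<R}E^j$ in the limit. The first bound in (2.4) gives $\sum_j\|E^j\|_1\le C$. Let $N,R\to\infty$. ∎

A **universal sum** is an absolutely convergent sum $\sum_jc(\beta_j)$ in which the function $c(\cdot)$ is independent of the surface and the metric. Lemma 2.3 yields a universal sum whenever $E^j$ depends only on $\beta_j$. For example, $E_s=2(t\Delta\varphi_t)^2$ gives
$$s\,\mathcal E(s)\to\pi\sum_j\frac{\beta_j^2}{1+\beta_j}.\tag{2.5}$$
The range $t>1$ does not contribute to this limit, since $\Delta\varphi_t$ decays exponentially.

## 3. A loop representation

Let $\sigma$ be either the identity or, on a double with $\varphi$ even, the reflection. Put $\zeta^\sigma_\varphi(s)=\operatorname{Tr}(\sigma\Delta_\varphi^{-s})$, with the zero mode omitted. This is $\zeta_\varphi$ in the first case and $\zeta^N_\varphi-\zeta^D_\varphi$ in the second.

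Let $\mathbb W_{x,t}$ be the Wiener measure of $g_0$ on paths of duration $t$ from $x$ to $\sigma x$. Its mass is $P_t(x,\sigma x)$. Put $\mathbb W_t=\int\mathbb W_{x,t}\,dx$. This measure is invariant under time shifts if each path is continued by its image under $\sigma$.

Write $\langle f\rangle$ for the time average of $f$ along a path. For $\sigma$-invariant $f\ge0$ and $t\le1$, (2.1) gives
$$t\int\langle f\rangle\,d\mathbb W_{x,t}=2t\int_0^{1/2}\!\!\int P_{\theta t}(x,z)P_{(1-\theta)t}(z,\sigma x)f(z)\,dz\,d\theta\le Ce^{-cd(x,\sigma x)^2/t}\int f\,d\omega_{x,t}.\tag{3.1}$$

**Proposition 3.1.** *The series $\zeta_\varphi(s)$ converges for $\Re s>1$. For $1<\Re s<q$,*
$$\Gamma(s)\zeta^\sigma_\varphi(s)=I(s)+G(s)+H(s)-\frac1s,\tag{3.2}$$
*where*
$$I(s)=\int_0^1t^{s-1}\!\int P_t(x,\sigma x)V^s\,dx\,dt,\qquad G(s)=\int_0^1t^{s-1}\!\int\big(\langle V\rangle^s-\langle V^s\rangle\big)\,d\mathbb W_t\,dt .$$
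*The functions $G$ and $H$ are holomorphic for $0<\Re s<q$. As $s\downarrow0$, $H(s)+\log(A_\varphi/A_0)$ tends to a finite limit independent of $\varphi$.*

*Proof.* Let $\mu=\int_0^\infty\mathbb W_t\,dt/t$ and $T=t\langle V\rangle$. For $1<r\le q$, Jensen's inequality gives
$$\int_{t<1}T^r\,d\mu\le C\int_0^1t^{r-2}dt\int V^r<\infty.$$
For $\lambda>0$, the Feynman–Kac formula gives
$$\int_{t>1}e^{-\lambda T}d\mu=\int_1^\infty\operatorname{Tr}\big(\sigma e^{-t(\Delta+\lambda V)}\big)\frac{dt}t<\infty.$$

Let $\mathcal G_\lambda$ be the Green function of $\Delta+\lambda V$. It is also the kernel of $(\Delta_\varphi+\lambda)^{-1}$ with respect to $V\,dx$. Shift invariance and the Markov property give
$$\int T^2e^{-\lambda T}d\mu=\iint V(x)V(z)\mathcal G_\lambda(x,z)\mathcal G_\lambda(z,\sigma x)\,dx\,dz=\operatorname{Tr}\big(\sigma(\Delta_\varphi+\lambda)^{-2}\big).$$
The left side is finite by the two preceding bounds. In particular, the case $\sigma=\mathrm{id}$ shows that the resolvent is Hilbert–Schmidt.

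Put $\Theta(\tau)=\operatorname{Tr}(\sigma e^{-\tau\Delta_\varphi})$. By uniqueness of Laplace transforms, the image of $\mu$ under $T$ is $\Theta(\tau)\,d\tau/\tau$. The same two bounds give $\int_0^1\tau^{r-1}\Theta\,d\tau<\infty$ for $r>1$, which proves convergence of the series.

Split the image measure as $\mu_<+\mu_>$, according to whether $t<1$ or $t>1$. Let $m=\mu_>-1_{\tau>1}\,d\tau/\tau$. On $(0,1]$ this measure is finite. On $(1,\infty)$ it equals $(\Theta-1)\,d\tau/\tau-\mu_<$, so it has a finite absolute $q$-th moment.

Thus $H(s)=\int\tau^s\,dm$ is holomorphic in the strip and continuous at $0$. Moreover,
$$\Gamma(s)\zeta_\varphi^\sigma(s)=\int_0^\infty\tau^{s-1}(\Theta-1)\,d\tau=\int_{t<1}T^s\,d\mu-\frac1s+H(s).$$
By shift invariance, the integral on the right equals $I(s)+G(s)$. This proves (3.2).

Next,
$$H(0)=\lim_{\lambda\downarrow0}\int_1^\infty\Big(\operatorname{Tr}\big(\sigma e^{-t(\Delta+\lambda V)}\big)-e^{-\lambda t}\Big)\frac{dt}t .$$
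The potential $V$ is form bounded. So in each parity class the eigenvalues of $\Delta+\lambda V$ decrease to those of $\Delta$, and the lowest eigenvalue is $\lambda A_\varphi/A_0+O(\lambda^2)$. Therefore
$$H(0)=-\log\frac{A_\varphi}{A_0}+\int_1^\infty\big(\operatorname{Tr}(\sigma P_t)-1\big)\frac{dt}t.$$

Finally, for paths starting at $x$ we have
$$t^s\big(\langle V\rangle^s-\langle V^s\rangle\big)=Y^s\big(\langle e^{2w}\rangle^s-\langle e^{2sw}\rangle\big).$$
Locally uniformly in the strip, the last bracket is $O(N)$, where $N=\langle w^2(1+e^{2qw})\rangle$. Indeed, for small $N$ both terms equal $1+2s\langle w\rangle+O(N)$, and in general both are $O(1+N)$.

By (3.1), Lemma 2.1 and (2.3), the $t$-integrand of $G$ is $O(t^{c\Re s-1}\log(2/t))$. Hence $G$ is holomorphic in the strip. ∎

## 4. The expansion at zero

In this section we prove Theorem 2 with an unspecified universal sum in (1.6). The sum is identified in Section 5.

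### 4.1 The cubic remainder

For $0\le s\le\frac12$ let $e_s(w)=(e^{sw}-1)/s$, with $e_0(w)=w$. Write $\operatorname{Var}f=\langle f^2\rangle-\langle f\rangle^2$, and put
$$J_s=e_s\big(\log\langle e^{2w}\rangle\big)-\langle e_s(2w)\rangle,\qquad R_s=J_s-2(1-s)\operatorname{Var}e_s(w).$$
Then $sJ_s=\langle e^{2w}\rangle^s-\langle e^{2sw}\rangle$, so
$$G(s)=s\int_0^1\!\!\int Y^s\Big(t\int J_s\,d\mathbb W_{x,t}\Big)\frac{dx\,dt}{t^2}.\tag{4.1}$$

**Lemma 4.1.** *For $\sigma=\mathrm{id}$, the family $t\int R_s\,d\mathbb W_{x,t}$ is local, with limits depending only on $\beta_j$.*

*For the reflection, the family $t\int J_s\,d\mathbb W_{x,t}$ is local. Its limits vanish at atoms off $\partial M$, and depend only on $\beta_j$ at atoms on $\partial M$.*

*Proof.* Let $N=\langle|w|^3(1+e^{2w})\rangle$. We claim that $|R_s|\le CN$, uniformly in $s$. For small $N$, Taylor's formula and Hölder's inequality give
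$$\begin{aligned}e_s(\log\langle e^{2w}\rangle)&=2\langle w\rangle+2\langle w^2\rangle+2(s-1)\langle w\rangle^2+O(N),\\ \langle e_s(2w)\rangle&=2\langle w\rangle+2s\langle w^2\rangle+O(N),\\ \operatorname{Var}e_s(w)&=\operatorname{Var}w+O(N).\end{aligned}$$
The main terms cancel in $R_s$. For arbitrary $N$, each left side is $O(1+N)$. For the first one, use
$$2\langle w\rangle\le e_s(\log\langle e^{2w}\rangle)\le\langle e^{2w}\rangle-1.$$
This proves the claim.

By (3.1) and Lemma 2.1(c), the two families are bounded by $Ca^3$ and $Ce^{-cy^2/t}a^2$ respectively. The second bound also gives the zero limits off $\partial M$.

For the other limits it suffices, by boundedness, to prove convergence for each fixed $\xi$. At boundary atoms we align the first coordinate axis with $\partial M$. By (2.2), the rescaled measures $t\mathbb W_{x_t(\xi),t}$ converge, in mass and in finite-dimensional distributions, to the planar bridge measure from $\xi$ to $\sigma\xi$. For fixed functions in $C_c(\mathbb R^2)$, the joint moments of their time averages therefore converge. These averages are bounded, so their joint laws converge too.

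Both $J_s$ and $R_s$ are continuous functions of $s$ and of the time averages of
$$e^{2w},\qquad e_s(2w),\qquad e_s(w),\qquad e_s(w)^2.$$
By Lemma 2.2, these four functions converge locally in measure after rescaling, to limits depending only on $\beta_j$ and $\xi$. By Lemma 2.1(c), they are bounded in $L^q(\omega_{x,t})$.

Hence, given $\epsilon>0$, each is eventually within $\epsilon$ in $L^1(\omega_{x,t})$ of a fixed $\sigma$-invariant function in $C_c(\mathbb R^2)$ that also approximates its limit. By (3.1), the four averages converge jointly in law to their planar counterparts.

Finally, Jensen's inequality, (3.1) and Lemma 2.1(c) bound $J_s$ and $R_s$ in $L^q(t\mathbb W_{x,t})$. They are therefore uniformly integrable, and their integrals converge. ∎

### 4.2 The quadratic term

Let $\sigma=\mathrm{id}$ and $f_s=e_s(\varphi)$. Since $Y^s\operatorname{Var}e_s(w)=t^s\operatorname{Var}f_s$, formula (4.1) and Lemmas 2.3 and 4.1 give
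$$G(s)=G_2(s)+\text{universal sum}+o(1),\qquad G_2(s)=2s(1-s)\int_0^1t^{s-1}\!\int\operatorname{Var}f_s\,d\mathbb W_t\,dt.$$

We have $\nabla\varphi\in L^{3/2}$ and $e^{c|\varphi|}\in L^1$. So for small $s$, the functions $f_s$ are bounded in $W^{1,4/3}\subset H^{1/2}$, and $f_s\to\varphi$ in $L^2$. Shift invariance gives
$$\int\operatorname{Var}f_s\,d\mathbb W_t=\frac12\int_0^1\!\!\iint(f_s(x)-f_s(z))^2P_{\theta t}(x,z)P_{(1-\theta)t}(x,z)\,dx\,dz\,d\theta .$$
Put $\tau=\theta(1-\theta)t$. By (2.2),
$$P_{\theta t}(x,z)P_{(1-\theta)t}(x,z)=\frac{P_\tau(x,z)}{4\pi t}+O(\tau^{-1}e^{-cd^2/\tau}).$$
The error is $O(\sqrt t\,d^{-3})$, and $d^{-3}$ is the kernel of the $H^{1/2}$ seminorm. Hence
$$\int\operatorname{Var}f_s\,d\mathbb W_t=\frac1{4\pi t}\int_0^1\big(f_s,(1-P_\tau)f_s\big)\,d\theta+O(\sqrt t).$$

Insert this in $G_2$ and extend the $t$-integral of the main term to $(0,\infty)$. The total error is $O(s)$. Now apply the spectral theorem, using
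$$\int_0^\infty t^{s-2}(1-e^{-t\lambda})\,dt=\frac{\Gamma(s)}{1-s}\lambda^{1-s},\qquad 2\int_0^\infty t^s\lambda^2e^{-2t\lambda}dt=2^{-s}\Gamma(1+s)\lambda^{1-s}.$$
The result is
$$G_2(s)=b(s)\cdot2\int_0^\infty t^s\|\Delta P_tf_s\|_2^2\,dt+O(s),\qquad b(s)=\frac{2^s\,\Gamma(2-s)^2}{2\pi\,\Gamma(4-2s)}.\tag{4.2}$$
Note that $b(0)=1/(12\pi)$.

Since $\Delta P_t$ annihilates constants,
$$t\Delta P_tf_s(x)=e^{s\varphi_t(x)}\big(t\Delta\varphi_t(x)+sN_s(x,t)\big),\qquad N_s=\int t\Delta_xP_t(x,z)\,\frac{e^{sw}-1-sw}{s^2}\,dz.$$
For $t\le1$, Lemma 2.1(c) gives $|N_s|\le Ca^2$. By Lemma 2.2 and the uniform integrability supplied by Lemma 2.1(c), the blow-up limit of $N_s$ at $p_j$ exists and depends only on $\beta_j$.

Thus $E_s=4(t\Delta\varphi_t)N_s+2sN_s^2$ is local. For $t>1$ we use $f_s\to\varphi$ in $L^2$. We obtain
$$2\int_0^\infty t^s\|\Delta P_tf_s\|_2^2\,dt=\mathcal E(s)+s\int_0^1\!\!\int Y^sE_s\frac{dx\,dt}{t^2}+o(1).$$
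The middle term tends to a universal sum. By (2.5), so does $(b(s)-b(0))\mathcal E(s)$. Therefore
$$G(s)=\frac{\mathcal E(s)}{12\pi}+\text{universal sum}+o(1).\tag{4.3}$$

### 4.3 Conclusion

By (2.2),
$$I(s)=\frac{\int V^s}{4\pi(s-1)}+\frac{\int K_0V^s}{12\pi s}+\int_0^1t^{s-1}\!\int O(t)\,V^s\,dx\,dt,$$
where the $O(t)$ term depends only on $g_0$. This continues $I$, and hence $\zeta_\varphi$, meromorphically to $0<\Re s<q$. It also gives
$$I(s)=\frac{\chi(X)}{6s}+\frac1{6\pi}\int K_0\varphi+\mathrm{const}(g_0)+o(1).$$

Subtract from (3.2) the same identity for $\varphi=0$, and use (4.3). Then divide by $\Gamma(1+s)$. By (2.5), this division only changes the universal sum. We obtain (1.6) with some universal sum. The formula for $\zeta_\varphi(0)$ follows from (2.5).

**Remark 4.2.** On the flat torus $\mathbb R^2/2\pi\mathbb Z^2$, take $\varphi=u=\sum_{n\ge1} n^{-1}2^{-n}\cos(2^nx_1)\in H^1$. Here $\varphi$ is bounded and $a\le Ct^{1/4}$, so every $o(1)$ in the derivation of (1.6) is $O(s)$. But
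$$\mathcal E(s)=2\pi^2\sum_n n^{-2}4^{-ns}+O(s),$$
so $\mathcal E(s)-\mathcal E(0)$ is not $O(s)$. Thus the determinant exists although $\zeta_\varphi$ is not holomorphic at $0$.

## 5. Evaluation of the energy

### 5.1 The finite part

Assume the hypotheses of Theorem 3. We prove that
$$\mathcal E(s)=\frac\pi s\sum_j\frac{\beta_j^2}{1+\beta_j}+\mathcal D+2\pi\sum_j\frac{\beta_j^2\phi_j}{1+\beta_j}+12\pi\sum_j\mathcal C_1(\beta_j)+o(1).\tag{5.1}$$

Put
$$Q_s(f,g)=2\int_0^\infty\!\!\int Y^s\,\Delta P_tf\,\Delta P_tg\,dx\,dt,\qquad \ell_j=\Delta P_tL_j=-2\pi\big(P_t(\cdot,p_j)-A_0^{-1}\big).$$
We expand $\mathcal E(s)=Q_s(\varphi,\varphi)$ bilinearly, keeping the weight $Y^s$ fixed. The expansion converges absolutely because $Q_s(L_j,L_j)\le C/s$. For each term we find its limit and a bound uniform in $s$.

Note that $Y^s\to1$ pointwise and $Y^s\le C(1+t)$. By exponential decay, all contributions from $t>1$ converge boundedly.

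**The term $Q_s(u,u)$.** It tends to $\|\nabla u\|_2^2$ by dominated convergence.

**The terms $Q_s(L_i,L_j)$ with $i\ne j$.** We have $\int|\ell_i\ell_j|\,dx\le C(P_{2t}(p_i,p_j)+1)$. So these terms are $O(1+|\log d_{ij}|)$, and they tend to
$$8\pi^2\int_0^\infty\big(P_{2t}(p_i,p_j)-A_0^{-1}\big)\,dt=-2\pi L_{ij}.$$

**The terms $Q_s(u,L_j)$.** Put $Y_j(t)=Y(p_j,t)$. For $t\le1$, Lemma 2.1(d) gives
$$|Y^s-Y_j^s|\le Cst^{cs}\,\frac{d(x,p_j)}{\sqrt t},\qquad|\partial_tY_j^s|\le Cst^{cs-1}.$$
By Cauchy–Schwarz, replacing $Y^s$ by $Y_j^s$ costs at most
$$Cs\int_0^1t^{cs-1}\sqrt t\,\|\Delta u_t\|_2\,dt.$$
This tends to $0$ uniformly in $j$.

Next, $2\int\ell_j\Delta u_t\,dx=2\pi\,\partial_t[u_{2t}(p_j)]$. Integration by parts gives
$$\int_0^1Y_j^s\,\partial_t[u_{2t}(p_j)]\,dt=Y_j(1)^s\big(u_2(p_j)-u(p_j)\big)-\int_0^1\big(u_{2t}(p_j)-u(p_j)\big)\partial_tY_j^s\,dt.$$
The last integral tends to $0$. Adding the range $t>1$, we get
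$$Q_s(u,L_j)\to-2\pi\big(u(p_j)-\bar u\big),\qquad |Q_s(u,L_j)|\le C\big(1+\sup_t|u_t(p_j)|\big).$$

**The terms $Q_s(L_j,L_j)$.** The Euclidean heat evolution of $\log|\cdot|$, at time $t$ and at the origin, equals $\frac12(\log4t-\gamma)$. Together with the definition of $L$, this gives
$$|P_tL(\cdot,z)(p)|\le C(1+|\log d(p,z)|),\qquad P_tL_j(p_j)=\tfrac12(\log4t-\gamma)+L_{jj}+O(t).\tag{5.2}$$
Let $\alpha=1+\beta_j$. We have $2\int\ell_j^2\,dx=2\pi\,\partial_t[P_{2t}L_j(p_j)]=\pi/t+O(1)$. It follows that, uniformly in $j$,
$$2\int_0^\infty\!\!\int t^{s\alpha}\ell_j^2\,dx\,dt=\frac\pi{s\alpha}-2\pi L_{jj}+\pi(\gamma-\log8)+o(1).\tag{5.3}$$

Write $Y^s=t^{s\alpha}e^{2s\psi_j}$, where $\psi_j(x,t)=\varphi_t(x)-\frac{\beta_j}2\log t$. By (5.2) and Lemma 2.1(d), for $t\le1$,
$$|\psi_j|\le C\Big(M_j+\frac{d(x,p_j)}{\sqrt t}\Big),\qquad M_j=1+\sup_t|u_t(p_j)|+\sum_{i\ne j}|\beta_i\log d_{ij}|.$$
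Also $|Y^s-t^{s\alpha}|\le Cst^{cs}|\psi_j|$. So $2\iint(Y^s-t^{s\alpha})\ell_j^2=O(M_j)$.

By (5.2) and dominated convergence in the sum over $i$, we have $\psi_j(p_j,t)\to\phi_j+\beta_j\Lambda(0)$. Lemma 2.2 then gives $\psi_j(x_t(\xi),t)\to\phi_j+\beta_j\Lambda(\xi)$.

The measure $t\ell_j^2\,dx$ rescales to $\frac14e^{-|\xi|^2/2}d\xi$. Its tails satisfy
$$t\int_{d>R\sqrt t}(1+d/\sqrt t)\,\ell_j^2\,dx\le C(e^{-cR^2}+\sqrt t).$$
Arguing as at the end of Lemma 2.3, we find
$$2\iint(Y^s-t^{s\alpha})\ell_j^2\to\frac1\alpha\int(\phi_j+\beta_j\Lambda)e^{-|\xi|^2/2}d\xi=\frac{2\pi\phi_j+\pi\beta_j(\log6-\gamma)}\alpha.\tag{5.4}$$
The last equality uses the heat evolution of $\log|\cdot|$ at time $1+\frac12$.

By (1.7), all the bounds above are summable against the corresponding coefficients $|\beta_i\beta_j|$, $|\beta_j|$ and $\beta_j^2$. Summing the limits proves (5.1).

### 5.2 Proof of Theorems 2 and 3, and of Theorem 1 for closed surfaces

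Insert (5.1) in the result of Section 4. This proves Theorem 3 with some universal function $\widehat{\mathcal C}$ in place of $\mathcal C$. The universal sum in (1.6) is then $\sum_j(\widehat{\mathcal C}-\mathcal C_1)(\beta_j)$.

Under (A), the function $u=\varphi-\sum\beta_jL_j$ is in $H^1$ and has a limit at each $p_j$. So Theorem 3 applies, and the two definitions of $\phi_j$ agree. On the complement of the discs $|x_j|<\epsilon$, Green's formula gives
$$\int\nabla u\cdot\nabla L_j=-2\pi\big(u(p_j)-\bar u\big)+o(1),\qquad\int\nabla L_i\cdot\nabla L_j=-2\pi\big(L_{ij}+\delta_{ij}\log\epsilon\big)+o(1).$$
Thus the limit (1.2) exists and agrees with (1.8). This proves the closed case of Theorem 1 with $\widehat{\mathcal C}$.

Now consider the spindle
$$\frac{4(1+\beta)^2|z|^{2\beta}\,|dz|^2}{(1+|z|^{2+2\beta})^2}.\tag{5.5}$$
It has curvature $1$ and two conical points of order $\beta$, so (1.1) holds for it. Comparing the two formulas by means of (1.5) gives $2\widehat{\mathcal C}(\beta)=2\mathcal C(\beta)$. ∎

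### 5.3 Proof of Corollary 5, parts 1 and 2

For part 1, we have $\mathcal E(s)\to2\int_0^\infty\|\Delta\varphi_t\|_2^2\,dt$. This follows from dominated convergence if the right side is finite, and from Fatou's lemma otherwise. The right side is $\|\nabla\varphi\|_2^2$ if $\varphi\in H^1$ and is infinite otherwise. Apply Theorem 2.

For part 2, suppose first that the double integral is finite. Then the potential of the non-atomic part of $\nu$ is in $H^1$, and we absorb it into $u$. By (5.2) and dominated convergence, the hypotheses of Theorem 3 hold.

Suppose now that the double integral is infinite. We have
$$\mathcal E(s)=8\pi^2\iint\Big(\int_0^1\!\!\int Y^sP_t(x,z)P_t(x,z')\,dx\,dt\Big)d|\nu|(z)\,d|\nu|(z')+O(1).$$
By Fatou's lemma, the part with $z\ne z'$ tends to $+\infty$.

For the diagonal part, use that $L$ is bounded above and $\nu\le0$. With $d=d(x,p_j)$, this gives $\psi_j\ge-C(1+d/\sqrt t)$, and hence
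$$Y^s\ge t^{s(1+\beta_j)}\big(1-Cs(1+d/\sqrt t)\big).$$
So the diagonal part is at least $\frac\pi s\sum_j\beta_j^2/(1+\beta_j)-C$. Theorem 2 now gives $\zeta'_\varphi(0)=+\infty$. ∎

## 6. Boundaries and corners

### 6.1 Proof of Theorem 4

Let $\sigma$ be the reflection. In this section universal sums run over the atoms on $\partial M$. By (4.1) and Lemmas 2.3 and 4.1, $G(s)$ tends to a universal sum. It remains to study $I(s)$.

Choose $\delta<\frac12$ so small that, on the open collar $\{x\in M:0<y<2\delta\}$, the metric $g_0$ is a product, $\Delta\varphi$ is a finite measure, and $|\nu|$ has mass at most $1/8$. Take the cutoff $h=h(y)$ supported in $y<\delta$.

**Step 1: reduction to a collar integral.** By locality of the heat kernel,
$$P_t(x,\sigma x)=\frac{h(y)e^{-y^2/t}}{4\pi t}+O(t).$$
For $0<r<q$, Hölder's inequality gives $\int e^{-y^2/t}V^r\,dx\le Ct^{(1-r/q)/2}$. So $I(s)$ converges absolutely for $s_0<\Re s<q$, where $s_0=q/(2q-1)<1$.

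For $s_0<\Re s<1$, use $\int_0^\infty t^{s-2}e^{-y^2/t}dt=\Gamma(1-s)y^{2s-2}$. This gives
$$I(s)=\frac{\Gamma(1-s)}{2\pi}S(s)+I_1(s),\qquad S(s)=\int_Mh\,y^{2s-2}e^{2s\varphi}dx,\tag{6.1}$$
with $S$ absolutely convergent. The function $I_1$ collects the $O(t)$ term and the range $t>1$. It is holomorphic for $0<\Re s<1$, and its limit at $0$ is independent of $\varphi$.

**Step 2: estimates near the boundary.** Put
$$\tilde\varphi(x)=\varphi_{y^2}(x),\qquad\tilde Y=y^2e^{2\tilde\varphi},\qquad\tilde w=\varphi-\tilde\varphi,\qquad\tilde a=a(x,y^2).$$
Lemma 2.1(d) gives $y|\nabla\tilde\varphi|\le C\tilde a$ and $\tilde Y\le Cy^{2c}$.

On a ball $B=B(x,y/4)$ with $y<\delta$, the functions $\tilde Y$ and $\tilde a$ vary by bounded factors, and $\tilde\varphi-[\varphi]_B=O(\tilde a)$. The second part of Lemma 2.1(b) applies to $B$. Hölder's inequality with exponents $12$, $4$, $\frac32$ therefore gives
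$$[y|\nabla\varphi|]_B\le C\tilde a,\qquad\big[|\tilde w|(1+e^{2\tilde w})\,y|\nabla\varphi|\big]_B\le C\tilde a^2.\tag{6.2}$$
By Minkowski's inequality, the integral of $\tilde a^2$ over a level curve of $y$ is at most $Cy$. Hence
$$\int_{y<2\delta}\tilde Y^r\,\tilde a^2y^{-2}\,dx\le C/r\qquad(0<r<1).\tag{6.3}$$

**Step 3: two integrations by parts.** Integrate $S$ by parts in $y$. Then use the identity
$$2s\,y^{-1}\tilde Y^s\,\partial_y\varphi=\nabla\tilde Y^s\cdot\nabla\varphi-2s\,\tilde Y^s\,\nabla\tilde\varphi\cdot\nabla\varphi,$$
and integrate its first term on the right by parts. For $s_0<\Re s<1$ this gives
$$\begin{aligned}(1-2s)S(s)={}&\int h'y^{2s-1}e^{2s\varphi}+\int_{y>0}h\tilde Y^s\,d(\Delta\varphi)-\int\tilde Y^s\,\nabla h\cdot\nabla\varphi\\&+2s\int h\tilde Y^s(e^{2s\tilde w}-1)\frac{\partial_y\varphi}y-2s\int h\tilde Y^s\,\nabla\tilde\varphi\cdot\nabla\varphi,\end{aligned}\tag{6.4}$$
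where all integrals are over $M$.

To justify (6.4), insert a cutoff that vanishes for $y<\epsilon$ and equals $1$ for $y>2\epsilon$. In the open collar, $\tilde Y^s$ is smooth and $e^{2s\varphi}\in W^{1,1}_{\rm loc}$. Let $r=\Re s$. By (6.2) and Jensen's inequality on the balls $B$, the extra terms are at most
$$C\int_{\epsilon<y<2\epsilon}y^{-2}\tilde Y^r\big(e^{2r\tilde w}+y|\nabla\varphi|\big)\le C\int_{y<3\epsilon}y^{2r-2}e^{2r\varphi}.$$
This tends to $0$ because $S(r)$ converges.

By (B), (6.2) and (6.3), all five terms in (6.4) are holomorphic for $0<\Re s<1$. This continues $\zeta^N_\varphi-\zeta^D_\varphi$ meromorphically to $\Re s>0$.

**Step 4: the limit $s\downarrow0$.** The first term of (6.4) has a limit independent of $\varphi$. By dominated convergence, the second and third together tend to $-F(\varphi)+\pi\sum_{p_j\in\partial M}\beta_j$. The fourth is $O(s)$ by (6.2) and (6.3).

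The fifth term equals $-2s\iint Y^sE_s\,dx\,dt/t^2$, where
$$E_s=t\,1_{\{x\in M,\ y^2<t<ey^2\}}\,h\,(\tilde Y/Y)^s\,\nabla\tilde\varphi\cdot\nabla\varphi .$$
We check that this family is local. On its support, $\tilde Y/Y$ is bounded above and below by Lemma 2.1(d). By Lemma 2.1(a), the mean of $|E_s|$ over $B(x,\sqrt t)$ is at most $Ca^21_{\{y\le2\sqrt t\}}$.

In the blow-up at a boundary atom, $\sqrt t\,\nabla\varphi$ converges in $L^{3/2}_{\rm loc}$. The factor $\sqrt t\,\nabla\tilde\varphi$ is bounded on the support and converges pointwise, by Lemma 2.2 applied at time $y^2$. Both limits depend only on $\beta_j$. At other atoms the limit is zero. So the fifth term tends to a universal sum.

Combining this with (3.2) and (6.1), the limit in Theorem 4 exists and equals
$$-\log\frac{A_\varphi}{A_0}-\frac{F(\varphi)}{2\pi}+\sum_{p_j\in\partial M}c(\beta_j)\tag{6.5}$$
for a universal function $c$.

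**Step 5: the corner constant.** We use the lune, as in [K2, Section 4]. Restrict (5.5) to the upper half-plane. The area is $2\pi(1+\beta)$, and there are two corners of order $\beta$. Away from the corners $\varphi$ is smooth and even across the boundary, so $F(\varphi)=0$.

Separate variables. For $m\ge1$, the Neumann modes $\cos m\theta$ and the Dirichlet modes $\sin m\theta$ have the same eigenvalues. The remaining Neumann modes are radial, with eigenvalues $l(l+1)$ for every $\beta$. Thus $\zeta^N_\varphi-\zeta^D_\varphi$ does not depend on $\beta$.

Comparing (6.5) with the case $\beta=0$ gives $2c(\beta)=\log(1+\beta)$. ∎

### 6.2 Proof of Theorem 1 with boundary, and of Corollary 5, part 3

First let $m_0=g_0$ be a product near the boundary, so that $k_0=0$. The even extension of $\varphi$ satisfies (A) on the double. The closed case of Theorem 1 computes the change in $\log(Z^NZ^D)$, and Theorem 4 computes the change in $\log(Z^N/Z^D)$. Half their sum and half their difference give (1.4).

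In general, write $m_0=e^{2\psi}g_0$ with $\psi$ smooth on $M$. Apply the case just proved to $\varphi+\psi$ and to $\psi$, and subtract.

The $g_0$-normalized coordinate at $p_j$ is $e^{-\psi(p_j)}x_j$. So for $\varphi+\psi$ the constant $\phi_j$ becomes $\phi_j+(1+\beta_j)\psi(p_j)$, and
$$\mathcal D_{g_0}(\varphi+\psi)-\mathcal D_{g_0}(\psi)=\mathcal D_{m_0}(\varphi)+2\int\nabla\varphi\cdot\nabla\psi-2\pi\sum_j\kappa_j\beta_j^2\psi(p_j).$$
The terms containing $\psi(p_j)$ cancel in (1.4). The functional $F$ is additive and conformally invariant. Finally, Green's formula gives
$$\int\nabla\varphi\cdot\nabla\psi+\int K_{g_0}\varphi\,dA_{g_0}=\int K_{m_0}\varphi\,dA_{m_0}+\int_{\partial M}k_{m_0}\varphi\,ds_{m_0}.$$
This proves (1.4) for $m_0$.

For Corollary 5, part 3, take the flat unit disc and $\varphi=\log|f'|$. This function is harmonic and lies in $H^1$. So (A) and (B) hold with no singular points, and
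$$F(\varphi)=0,\qquad \mathcal D(\varphi)=\int_{\mathbb D}|f''/f'|^2,\qquad\int_{\partial\mathbb D}\varphi=2\pi\log|f'(0)|.$$
Composition with $f$ identifies the Dirichlet Laplacian of $\Omega$ with $\Delta_\varphi$. The claim is then (1.4). ∎
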